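\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pto}{\overset{\mathrm{p}}{\to}}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Gaussian Equivalence of Fast Sensing Matrices for Sublinear Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies sparse signal reconstruction from generalized linear measurements when the $M\times N$ sensing matrix must admit fast multiplication. Exact performance limits are mostly known for Gaussian or orthogonally invariant matrices, whereas implementations use fast transforms. A randomized cascade of three cosine or Hadamard transforms, applied in ${\cal O}(N\log N)$ operations, is proved to be asymptotically equivalent to a standard Gaussian matrix whenever $M$ is smaller than $N$ by a polylogarithmic factor. The equivalence covers every statistic built from Lipschitz functions of a few matrix-vector products by a bounded number of nested maximizations, minimizations, and log-partition functions, each over exponentially many candidates. It requires no convexity, no separability, and no randomness of the signal. As consequences, the two matrices have the same normalized mutual information for arbitrary priors on sparse vectors, in linear measurements, phase retrieval, and 1-bit compressed sensing. Stable iterative algorithms have the same error for the two matrices, both for each signal and in the worst case over all signals. Robust uniform guarantees transfer with unchanged constants. With zero padding, the equivalence extends to linear sparsity at near-linear cost.
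\end{abstract}

\section{Introduction}
\subsection{Sensing Matrices in Sparse Signal Reconstruction}
\IEEEPARstart{L}{et} $x\in\R^{N}$ be an unknown vector with at most $k$ non-zero elements, observed through
\begin{equation}\label{model}
y=g(Ax,w)\in\R^{M}.
\end{equation}
Here $A$ is a known sensing matrix, $w$ is noise, and $g$ acts element-wise. The choices $z+w$, $|z|+w$, and $\sgn(z+w)$ for $g(z,w)$ give the linear measurement, phase retrieval, and 1-bit compressed sensing. In the \emph{sublinear sparsity limit}, $k\to\infty$, $\log k/\log N\to\gamma\in[0,1)$, and $M/\{k\log(N/k)\}\to\delta>0$.

Performance in this limit is governed by the prefactor $\delta$. For Gaussian matrices, sharp values of $\delta$ are known in several models for Bayes-optimal inference~\cite{RXZ,LBM,NWZ} and for approximate message-passing (AMP)~\cite{Tak24}. Takeuchi~\cite{Tak25} extended the message-passing theory to orthogonally invariant matrices.

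Both ensembles cost $MN$ operations per multiplication, which is prohibitive at large dimensions. The simulations in \cite{Tak25} replace the Haar factors with randomly permuted discrete cosine transforms (DCTs). Such substitutions are customary and have long been supported by experiments~\cite{DT}. This paper asks whether one fast matrix can provably replace the Gaussian matrix across the theory, with no loss in $\delta$.

\subsection{Uniform Guarantees for Fast Matrices}
One line of research proves guarantees that hold for all sparse signals at once. After a series of improvements including \cite{RV,HR}, Burstein, Iosevich, and Krause~\cite{BIK} showed that ${\cal O}(k\log k\log(N/k))$ random rows of a flat orthogonal matrix have the restricted isometry property (RIP). For the Hadamard matrix the factor $\log k$ is necessary~\cite{BLLMR}. Longer cascades attain the optimal order of $M$ in time ${\cal O}(N\log N)$ when $k$ is at most about $\sqrt{N}$~\cite{AC,AL,AR,JPSSS,Chi}.

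These methods extend to general sets~\cite{KW,ORS} and to 1-bit measurements~\cite{DJR,DMS}, at the price of logarithmic factors, dithering, or restrictions on the sparsity. Stacks of randomized Hadamard transforms, with more rows than columns, obey a uniform law of large numbers~\cite{CN}. Each of these results controls one property of the matrix. They do not identify the exact value of a general optimization problem or free energy.

\subsection{Universality}
A second line of research proves that exact asymptotics do not depend on the ensemble. For matrices with independent elements, the Lindeberg method covers free energies~\cite{KM}, phase transitions~\cite{OT}, and min-max problems~\cite{HS}. Those arguments rely on the $MN$ independent elements.

For structured matrices, moment expansions establish universality of AMP and related iterations with separable nonlinearities~\cite{DLS,WZF,GJKP}, and of least squares with strongly convex separable regularization~\cite{DSL}. These results concern proportional dimensions and one input that is independent of the matrix. They do not address worst cases over signals, non-convex optima, or Bayesian inference with general priors.

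\subsection{Contributions}
This paper makes three contributions. The first and main one is a Gaussian equivalence theorem (Theorem~\ref{th_main}). A cascade of three fast transforms and a Gaussian matrix give the same leading-order value to every nested min-max or free-energy statistic of bounded depth and suitable size. The theorem is non-asymptotic and applies even when the Gaussian value is unknown. It also covers right-orthogonally invariant matrices (Corollary~\ref{cor_inv}).

The second contribution is equivalence for inference. The normalized mutual information is the same for the two matrices, uniformly over priors (Theorem~\ref{th_MI}). So is the worst-case error of stable iterative algorithms (Theorem~\ref{th_alg}).

The last contribution illustrates the transfer of explicit constants for every $\gamma<1$ (Corollaries~\ref{cor_lin} and \ref{cor_bit}). In particular, undithered 1-bit measurements with the fast matrix determine the direction of every $k$-sparse signal up to the angle $2\pi/\delta$.

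Several ingredients are borrowed. Cascades of three randomized transforms were used heuristically in \cite{And}, and a permutation between transforms appears in Fastfood~\cite{LSS}. Spreading a vector by random transforms goes back to \cite{AC,AL} and is central to \cite{DMS}. The version used here combines an estimate in \cite{RV} with the head-tail splitting in \cite{KW}. Comparison through smoothed maxima follows \cite{Cha,OT,HS}. The new step is to show that, after a truncation, the bilinear form of the cascade is a Rademacher process whose covariance is uniformly close to the Gaussian one on exponentially many pairs of vectors.

\subsection{Organization}
Section~\ref{sec2} defines the fast matrix and the class of statistics. Section~\ref{sec3} states the main results, and Section~\ref{sec4} treats two examples. Section~\ref{sec5} concludes. Longer proofs are given in the appendices.

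\subsection{Notation}
The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. The nuclear norm is $\|\cdot\|_{*}$, and $\langle Y,B\rangle=\mathrm{Tr}(Y^{\T}B)$. The element-wise product is denoted by $\circ$.

The vector $v_{J}$ agrees with $v$ on $J$ and vanishes elsewhere. A \emph{top-$s$ set} of $v$ indexes $s$ elements of largest magnitude, and $\|v\|_{(s)}=\max_{|J|\leq s}\|v_{J}\|$. Note that $\|v\|_{(2s)}\leq\sqrt{2}\|v\|_{(s)}$, and that the elements outside a top-$s$ set have magnitude at most $\|v\|_{(s)}/\sqrt{s}$. For symmetric $W$, $\|W\|_{[s]}$ is the largest spectral norm of a principal submatrix of order at most $s$.

Throughout, $G\in\R^{M\times N}$ has independent standard Gaussian elements. Logarithms are natural, and $C$ denotes constants that may change from line to line.

\section{Fast Sensing Matrices}\label{sec2}
\subsection{Ensemble}
\begin{assumption}\label{as_A}
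Let $n\geq\max\{M,N,3\}$. Let $F$ be a deterministic $n\times n$ orthogonal matrix with $|F_{ij}|\leq\sqrt{2/n}$. The sensing matrix is
\begin{equation}\label{ensemble}
A=\sqrt{n}\,SFD_{3}\Pi FD_{2}FD_{1}E.
\end{equation}
In (\ref{ensemble}), $E\in\R^{n\times N}$ pads a vector with zeros, each $D_{i}$ is diagonal with independent uniform signs, $\Pi$ is a uniform permutation matrix, and $S\in\R^{M\times n}$ selects $M$ distinct coordinates uniformly. These matrices are independent.
\end{assumption}

The DCT and the Hadamard transform are admissible choices of $F$. For them, $A$ and $A^{\T}$ are applied in ${\cal O}(n\log n)$ operations. For sublinear sparsity we take $n=N$, so that there is no padding and $AA^{\T}=NI_{M}$. We write $\ell=\log n$.

\subsection{Statistics}
We next specify the functions of a matrix $B\in\R^{M\times N}$ on which $A$ and $G$ are compared.

\begin{definition}[Probe]
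A \emph{probe of size $m$} is a function $\psi:\R^{M\times N}\to\R$ that depends on $B$ only through at most $m$ linear functionals and satisfies $|\psi(B)-\psi(B')|\leq\|B-B'\|$.
\end{definition}

For instance, $f(Bx)$ is a probe of size $M$ for any unit vector $x$ and any 1-Lipschitz function $f:\R^{M}\to\R$.

For a probability vector $\nu$ with positive elements and $\beta\in[-\infty,\infty]$, let
\begin{equation}\label{node}
\mathsf{L}_{\beta,\nu}(h)=\frac{1}{\beta}\log\sum_{j}\nu_{j}e^{\beta h_{j}}.
\end{equation}
The cases $\beta=\infty$, $-\infty$, and $0$ mean the maximum, the minimum, and the $\nu$-average of $\{h_{j}\}$.

\begin{definition}[Statistic]\label{def_stat}
A \emph{statistic of size $m$ and depth $0$} is a probe of size $m$. A statistic of size $m$ and depth $q\geq1$ is a function $\mathsf{L}_{\beta,\nu}(\Psi_{1},\ldots,\Psi_{j_{0}})$, where $j_{0}\leq e^{m}$ and each $\Psi_{j}$ is a statistic of size $m$ and depth $q-1$.
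\end{definition}

A statistic is thus a tree with probes at its leaves and with its own $(\beta,\nu)$ at each other node. The map (\ref{node}) is 1-Lipschitz in $\|\cdot\|_{\infty}$, so every statistic is 1-Lipschitz in the spectral norm. The class is closed under negation and addition of constants.

Up to scaling, truncation, and discretization, depth one contains restricted singular values, optimal values of non-convex sparse regression, and log-partition functions. Depth two contains their worst cases over all signals. The natural scale of these quantities is $\sqrt{M}$.

\section{Main Results}\label{sec3}
\subsection{Gaussian Equivalence}
\begin{theorem}\label{th_main}
Suppose that Assumption~\ref{as_A} holds. For each $q$ there is a constant $C_{q}$, depending only on $q$, such that every statistic $\Psi$ of size $m\geq M$ and depth $q$ satisfies
\begin{align}
|\E\Psi(A)-\E\Psi(G)|&\leq C_{q}\sqrt{m}\,(m/n)^{1/4}\ell^{5},\label{main1}\\
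\E|\Psi(A)-\E\Psi(G)|&\leq1+C_{q}\sqrt{m}\,(m/n)^{1/4}\ell^{5}.\label{main2}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_main}.
\end{IEEEproof}

In the sublinear sparsity limit with $n=N$ and $m={\cal O}(M\ell)$, the bound (\ref{main1}) is $\sqrt{M}N^{-(1-\gamma)/4+o(1)}$. The relative error is therefore polynomially small.

\begin{remark}
One transform is not enough. If $B$ is a submatrix of $\sqrt{n}F$, with any signs and permutations, then its first column lies in $[-\sqrt{2},\sqrt{2}]^{M}$. The distance of the first column from this cube is a probe, and it is of order $\sqrt{M}$ for $G$. Some bound on the size is also needed. For $n=N$ we have $\|A\|=\sqrt{N}$, while $\|G\|$ is close to $\sqrt{N}+\sqrt{M}$.
\end{remark}

Conditionally on its left singular vectors and singular values, a right-orthogonally invariant matrix with $M\leq N$ has the form $\sqrt{N}\Gamma V^{\T}$. Here $\Gamma\in\R^{M\times M}$ is fixed, and $V\in\R^{N\times M}$ is uniform among the matrices with orthonormal columns. This includes the ensemble in \cite{Tak25}.

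\begin{corollary}\label{cor_inv}
Suppose that Assumption~\ref{as_A} holds with $n=N$, and let $\|\Gamma\|\leq1$. For both $B=\Gamma A$ and $B=\sqrt{N}\Gamma V^{\T}$, the quantity $\E|\Psi(B)-\E\Psi(\Gamma G)|$ obeys the bound in (\ref{main2}).
\end{corollary}
\begin{IEEEproof}
For orthogonal $O$, the map $B\mapsto\Psi(\Gamma BO)$ is a statistic of the same size and depth, with Gaussian mean $\E\Psi(\Gamma G)$. Apply Theorem~\ref{th_main} with $O=I_{N}$ for the first case. For the second, average over an independent Haar matrix $O$ and use $AO\sim\sqrt{N}V^{\T}$.
\end{IEEEproof}

The remaining results are asymptotic in the following sense.

\begin{assumption}\label{as_lim}
As $n\to\infty$, we have $M\to\infty$ and $M\ell^{23}/n\to0$. For a constant $R\geq1$, the integer $k\in\{1,\ldots,N\}$ satisfies $k\log(eN/k)\leq RM$. Signals belong to
\begin{equation}
\mathcal{X}_{k}=\{x\in\R^{N}:\|x\|_{0}\leq k,\ R^{-1}\leq\|x\|\leq R\}.
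\end{equation}
\end{assumption}

Assumption~\ref{as_lim} holds with $n=N$ throughout the sublinear sparsity limit. If $M$ is proportional to $N$, it holds for all $k\leq N$ with $n$ of order $N(\log N)^{24}$. No attempt has been made to optimize the logarithmic exponents.

\subsection{Bayesian Inference}
\begin{assumption}\label{as_g}
The noise is $w\sim\mathcal{N}(0,\sigma^{2}I_{M})$ with fixed $\sigma$, independent of the signal and the matrix. One of the following holds:
\begin{itemize}
\item[(a)] $g(z,w)=g_{0}(z)+w$ with 1-Lipschitz $g_{0}$ and $\sigma>0$.
\item[(b)] $g(z,w)=\sgn(z+w)\in\{\pm1\}$ with $\sigma\geq0$.
\end{itemize}
\end{assumption}

For a prior $\nu$ and a fixed matrix $B$, let $I_{\nu}(B)$ be the mutual information between $x\sim\nu$ and $g(Bx,w)$.

\begin{theorem}\label{th_MI}
Suppose that Assumptions~\ref{as_A}--\ref{as_g} hold. Then
\begin{equation}
\sup_{\nu}\frac{1}{M}\E\left|I_{\nu}(A)-\E I_{\nu}(G)\right|\to0,
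\end{equation}
where the supremum is over all probability measures on $\mathcal{X}_{k}$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_MI}.
\end{IEEEproof}

The prior may have arbitrary dependence among the support and the amplitudes. No replica formula is assumed, and the Gaussian limit need not even exist.

The minimum mean-square errors agree up to arbitrarily weak side information. Let $o_{\lambda}=\sqrt{\lambda M}x+\omega$ with independent $\omega\sim\mathcal{N}(0,I_{N})$. For $B\in\{A,G\}$, let
\[
\mathrm{mmse}_{B}(\lambda)=\E\|x-\E[x|y,o_{\lambda},B]\|^{2}.
\]

\begin{corollary}
Under Assumptions~\ref{as_A}--\ref{as_g}, for any sequence of priors on $\mathcal{X}_{k}$ and any fixed $\lambda\geq0$ and $\epsilon>0$,
\begin{equation}
\mathrm{mmse}_{A}(\lambda+\epsilon)\leq\mathrm{mmse}_{G}(\lambda)+o(1).
\end{equation}
The same holds with $A$ and $G$ exchanged.
\end{corollary}
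\begin{IEEEproof}
The I-MMSE identity~\cite{GSV} and the chain rule give
\[
\frac{M}{2}\int_{0}^{\lambda}\!\mathrm{mmse}_{B}=I(x;o_{\lambda})+I(x;y|o_{\lambda},B)-I(x;y|B).
\]
Apply Theorem~\ref{th_MI} to the prior and to the conditional law of $x$ given $o_{\lambda}$. The integrals of $\mathrm{mmse}_{A}$ and $\mathrm{mmse}_{G}$ over $[\lambda,\lambda+\epsilon]$ then differ by $o(1)$. Both functions are non-increasing, which proves the claim.
\end{IEEEproof}

\subsection{Iterative Algorithms}
Let $x^{0}$ denote the true signal. For $t=0,\ldots,T-1$, consider the long-memory iteration
\begin{align}
z^{t}&=Bx^{t}/\sqrt{M},\nonumber\\
a^{t}&=\chi_{t}(x^{0},\ldots,x^{t})+B^{\T}\phi_{t}(z^{0},\ldots,z^{t})/\sqrt{M},\label{iter}\\
x^{t+1}&=f_{t}(a^{t}).\nonumber
\end{align}
For a fixed noise vector, the measurement enters through the dependence of $\phi_{t}$ on $z^{0}$. Onsager terms with deterministic coefficients can be placed in $\chi_{t}$ and $\phi_{t}$.

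\begin{assumption}\label{as_alg}
The number $T$ is fixed. The deterministic maps $\chi_{t}$, $\phi_{t}$, and $f_{t}$ have norm at most $R$ at the origin, and $\chi_{t}$ and $\phi_{t}$ are $R$-Lipschitz. Furthermore:
\begin{itemize}
\item $f_{t}(a)$ is $k$-sparse and equals $f_{t}(a_{J})$ for every top-$k$ set $J$ of $a$.
\item $\|f_{t}(a)-f_{t}(a')\|\leq R\|a-a'\|_{(k)}$ for all $a$ and $a'$.
\end{itemize}
\end{assumption}

For $k=N$, this allows all Lipschitz denoisers, separable or not, as in the Gaussian state evolution of \cite{BMN}. For sublinear sparsity, $k$ may be any constant multiple of the true sparsity. An example is soft thresholding at the level $\max\{\tau,\|a\|_{(k)}/\sqrt{k}\}$ with any $\tau\geq0$, for which the Lipschitz constant is at most $2\sqrt{2}$. It may be followed by any element-wise Lipschitz function that fixes zero.

\begin{theorem}\label{th_alg}
Suppose that Assumptions~\ref{as_A}, \ref{as_lim}, and \ref{as_alg} hold. For a non-empty set $\mathcal{X}\subset\mathcal{X}_{k}$ and a real $R$-Lipschitz function $\varphi$, let
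\begin{equation}
\mathcal{E}(B)=\sup_{x^{0}\in\mathcal{X}}\varphi(x^{0},\ldots,x^{T}).
\end{equation}
Then there are deterministic numbers $e_{n}$ such that $\mathcal{E}(A)-e_{n}\pto0$ and $\mathcal{E}(G)-e_{n}\pto0$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app_alg}.
\end{IEEEproof}

When $\mathcal{X}$ is a singleton, Theorem~\ref{th_alg} transfers Gaussian state evolution to the fast matrix. When $\mathcal{X}=\mathcal{X}_{k}$ and $\varphi=\|x^{T}-x^{0}\|$, it shows that the errors agree even for a signal chosen adversarially after the matrix is drawn.

\section{Examples}\label{sec4}
This section postulates Assumption~\ref{as_A} with $n=N$ and the sublinear sparsity limit, for any $\gamma\in[0,1)$.

\subsection{Linear Measurement}
\begin{corollary}\label{cor_lin}
For any non-empty set of $k$-sparse unit vectors, the infimum and the supremum of $\|Ax\|/\sqrt{M}$ over the set differ from their Gaussian expectations by $o(1)$ in probability. In particular, for each $\epsilon>0$, with probability tending to one, all $k$-sparse unit vectors satisfy
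\begin{equation}
\left|\|Ax\|/\sqrt{M}-1\right|\leq\sqrt{2/\delta}+\epsilon.
\end{equation}
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app_cor}.
\end{IEEEproof}

The first statement is an equality of constants. Thus, any sharper evaluation of Gaussian restricted singular values applies to $A$ as well.

\subsection{1-Bit Compressed Sensing}
Let $\mathrm{KL}(\cdot\|\cdot)$ denote the binary relative entropy.

\begin{corollary}\label{cor_bit}
Fix $0\leq\alpha<\vartheta<1$ with $\delta\,\mathrm{KL}(\alpha\|\vartheta)>2$. With probability tending to one, $\sgn(Ax)$ and $\sgn(Ax')$ differ in more than $\alpha M$ positions for all $k$-sparse unit vectors $x$ and $x'$ at angle at least $\pi\vartheta$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app_cor}.
\end{IEEEproof}

For $\alpha=0$, every $k$-sparse estimate consistent with the observed signs has angular error at most $\pi(1-e^{-2/\delta})+o(1)$, uniformly over the signal. This is the inverse-linear decay in $M$ known for Gaussian matrices~\cite{JLBB}.

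\section{Conclusion}\label{sec5}
Three randomized fast transforms have been proved to reproduce the Gaussian value of all statistics of bounded depth and suitable size. The equivalence preserves mutual information, robust worst-case guarantees, and the behavior of stable iterations, with no loss in the prefactor of the sample complexity.

Three questions are not settled here. The first is whether two transforms suffice. The second is whether the polylogarithmic padding for linear sparsity can be avoided. The third concerns the Bayesian denoiser in \cite{Tak25}, whose output is not sparse, so that Theorem~\ref{th_alg} does not cover it.

\appendices

\section{Proof of Theorem~\ref{th_main}}\label{app_main}
\subsection{Overview}
The proof has four steps. The statistic is first reduced to a function of finitely many bilinear forms $r^{\T}Ax$. The factors on both sides of $D_{3}$ are next shown to flatten all vectors involved. The permutation then makes the covariance of these forms, as a process in the signs of $D_{3}$, nearly Gaussian. Finally, the two processes are compared through a smooth approximation of the statistic.

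\subsection{Technical Results}
Let $\{\varepsilon_{i}\}$ be independent uniform signs. Two known results are used.

\begin{lemma}[{\cite{RV}; see also \cite[Ch.~12]{FR}}]\label{lem_RV}
Let $a_{1},\ldots,a_{n}$ be fixed vectors of dimension at most $2n$, and let $1\leq s\leq n$. For an absolute constant $C$,
\[
\E\Big\|\sum_{i}\varepsilon_{i}a_{i}a_{i}^{\T}\Big\|_{[s]}\leq C\sqrt{s}\,\ell^{2}\max_{i}\|a_{i}\|_{\infty}\Big\|\sum_{i}a_{i}a_{i}^{\T}\Big\|_{[s]}^{1/2}.
\]
\end{lemma}

\begin{lemma}[{\cite[Th.~6.10]{BLM}}]\label{lem_conc}
If $h$ is a convex $L$-Lipschitz function of independent random variables in $[-1,1]$, then $\Prob(h>\E h+tL)\leq e^{-t^{2}/8}$ for all $t>0$.
\end{lemma}

For a finite set $\mathcal{P}$, define a \emph{tree function} on $\R^{\mathcal{P}}$ as in Definition~\ref{def_stat}, with the probes replaced by affine functions whose gradients have $\ell_{1}$ norm at most one. Tree functions are 1-Lipschitz in $\|\cdot\|_{\infty}$. The next three lemmas are proved in Appendix~\ref{app_tech}.

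\begin{lemma}\label{lem_aff}
Let $\Psi$ be a statistic of size $m\geq1$ and depth $q$, and put $s=\lceil7(q+2)m\ell\rceil$. There are unit vectors $\{(r_{p},x_{p})\}_{p\in\mathcal{P}}$ with $|\mathcal{P}|\leq e^{s}$ and a tree function $H$ of size $s$ and depth $q+2$ such that, for all $B$,
\begin{equation}\label{aff}
\left|\Psi(B)-H\big((r_{p}^{\T}Bx_{p})_{p}\big)\right|\leq\frac{2}{n}+2(\|B\|-n^{3})_{+}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem_flat}
Let $s$ be an integer with $\max\{M,8\ell\}\leq s\leq n/2$, and fix at most $e^{s}$ unit vectors $x\in\R^{n}$. Put $K=C\ell^{2}\geq1$ for a sufficiently large absolute constant $C$. With probability at least $1-C/n$,
\begin{equation}\label{flat}
\max\{\|F^{\T}S^{\T}r\|_{(s)},\|FD_{2}FD_{1}x\|_{(s)}\}\leq K\sqrt{s/n}
\end{equation}
holds for all these $x$ and all unit vectors $r\in\R^{M}$.
\end{lemma}

\begin{lemma}\label{lem_smooth}
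Let $H$ be a tree function of size $s$ and depth $d$. For each $b>0$ there is a smooth function $H_{b}$ with $|H-H_{b}|\leq ds/b$ and
\begin{equation}\label{deriv}
\sum_{p_{1},\ldots,p_{j}}|\partial_{p_{1}}\cdots\partial_{p_{j}}H_{b}|\leq C_{d}b^{j-1},\quad j=1,\ldots,4.
\end{equation}
\end{lemma}

\subsection{Proof of Theorem~\ref{th_main}}
It suffices to prove (\ref{main1}). Indeed, let $\mu=\E\Psi(G)$. Then $|\Psi-\mu|=\max\{\Psi-\mu,\mu-\Psi\}$ is a statistic of depth $q+1$. Since $\Psi$ is 1-Lipschitz in the Frobenius norm, the Gaussian Poincar\'e inequality gives $\E|\Psi(G)-\mu|\leq1$. Hence (\ref{main1}) for $|\Psi-\mu|$ implies (\ref{main2}).

\subsubsection{Reduction}
Take $s$, $\mathcal{P}$, and $H$ from Lemma~\ref{lem_aff}, and $K$ from Lemma~\ref{lem_flat}. Put
\begin{equation}
\Delta=K^{2}s^{3/4}n^{-1/4}\leq C_{q}m^{3/4}n^{-1/4}\ell^{5}.
\end{equation}
We prove $|\E\Psi(A)-\mu|\leq C_{q}\Delta$. From $\|A\|\leq\sqrt{n}$ and $\E\|G\|\leq2\sqrt{n}$, we always have
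\begin{equation}\label{crude}
|\Psi(A)-\mu|\leq3\sqrt{n}.
\end{equation}
This settles the case $s>n/2$, so assume $s\leq n/2$.

Since $(t-n^{3})_{+}\leq t^{2}/(4n^{3})$ and $\E\|G\|^{2}\leq n^{2}$, the right-hand side of (\ref{aff}) has mean at most $3/n$ for both $A$ and $G$.

\subsubsection{Truncation}
Define the unit vectors $u_{p}=F^{\T}S^{\T}r_{p}$ and $v_{p}=FD_{2}FD_{1}Ex_{p}$. Both maps preserve inner products. With $\varepsilon$ denoting the diagonal of $D_{3}$,
\begin{equation}
r_{p}^{\T}Ax_{p}=\sqrt{n}\,\varepsilon^{\T}(u_{p}\circ\Pi v_{p}).
\end{equation}
Condition on $(S,D_{1},D_{2})$ such that (\ref{flat}) holds for the vectors $\{Ex_{p}\}$. Obtain $\bar{u}_{p}$ and $\bar{v}_{p}$ from $u_{p}$ and $v_{p}$ by setting a top-$s$ set of elements to zero. Their elements have magnitude at most $K/\sqrt{n}$. Hence
\begin{equation}\label{cp}
c_{p}=\sqrt{n}\,\bar{u}_{p}\circ\Pi\bar{v}_{p}\quad\text{satisfies}\quad\|c_{p}\|_{\infty}\leq K^{2}/\sqrt{n}.
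\end{equation}

Let $u$ and $v$ be any two of the vectors $u_{p}$, $v_{p}$, and $\Pi v_{p}$. The difference $u\circ v-\bar{u}\circ\bar{v}$ is the restriction of $u\circ v$ to at most $2s$ coordinates. By the Cauchy-Schwarz inequality,
\begin{equation}\label{l1}
\|u\circ v-\bar{u}\circ\bar{v}\|_{1}\leq\|u\|_{(2s)}\|v\|_{(2s)}\leq2K^{2}s/n.
\end{equation}
Therefore, for all $p$, $\Pi$, and $\varepsilon$,
\begin{equation}\label{trunc}
|r_{p}^{\T}Ax_{p}-c_{p}^{\T}\varepsilon|\leq2K^{2}s/\sqrt{n}\leq2\Delta.
\end{equation}

\subsubsection{Covariance}
For $p,p'\in\mathcal{P}$ we have
\begin{equation}
c_{p}^{\T}c_{p'}=n(\bar{u}_{p}\circ\bar{u}_{p'})^{\T}\Pi(\bar{v}_{p}\circ\bar{v}_{p'}).
\end{equation}
Its mean over $\Pi$ is $(\bar{u}_{p}^{\T}\bar{u}_{p'})(\bar{v}_{p}^{\T}\bar{v}_{p'})$. By (\ref{l1}), this mean is within $4K^{2}s/n$ of
\begin{equation}
\Sigma_{pp'}=(r_{p}^{\T}r_{p'})(x_{p}^{\T}x_{p'})=\E[r_{p}^{\T}Gx_{p}\,r_{p'}^{\T}Gx_{p'}].
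\end{equation}

Composing $\Pi$ with a transposition changes $c_{p}^{\T}c_{p'}$ by at most $n(2K^{2}/n)^{2}=4K^{4}/n$. The Doob martingale that exposes the permutation one value at a time thus has $n$ increments bounded by $4K^{4}/n$. By Azuma's inequality, a deviation larger than $t$ from the mean has probability at most $2\exp\{-nt^{2}/(32K^{8})\}$.

Take $t=10K^{4}\sqrt{s/n}$ and a union bound over at most $e^{2s}$ pairs. With probability at least $1-2e^{-s}$,
\begin{equation}\label{cov}
\max_{p,p'}|c_{p}^{\T}c_{p'}-\Sigma_{pp'}|\leq14K^{4}\sqrt{s/n}.
\end{equation}
Condition on such a permutation. The signs $\varepsilon$ remain independent and uniform.

\subsubsection{Comparison}
Take $H_{b}$ from Lemma~\ref{lem_smooth}, and let $\zeta\sim\mathcal{N}(0,I_{n})$. Put $X=(c_{p}^{\T}\zeta)_{p}$ and $X'=(r_{p}^{\T}Gx_{p})_{p}$, with $\zeta$ and $G$ independent.

Replace $\varepsilon_{i}$ by $\zeta_{i}$ one coordinate at a time. Their first three moments agree. By (\ref{deriv}) and (\ref{cp}), the fourth derivative of $H_{b}((c_{p}^{\T}\varepsilon)_{p})$ in any one coordinate is at most $C_{q}b^{3}K^{8}/n^{2}$ in magnitude. Taylor's theorem yields
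\begin{equation}\label{lind}
\left|\E H_{b}\big((c_{p}^{\T}\varepsilon)_{p}\big)-\E H_{b}(X)\right|\leq C_{q}b^{3}K^{8}/n.
\end{equation}

For $X_{t}=\sqrt{t}X+\sqrt{1-t}X'$, Gaussian integration by parts gives
\[
\frac{d}{dt}\E H_{b}(X_{t})=\frac{1}{2}\sum_{p,p'}(c_{p}^{\T}c_{p'}-\Sigma_{pp'})\E[\partial_{p}\partial_{p'}H_{b}(X_{t})].
\]
Hence (\ref{deriv}) and (\ref{cov}) imply
\begin{equation}\label{slep}
|\E H_{b}(X)-\E H_{b}(X')|\leq C_{q}bK^{4}\sqrt{s/n}.
\end{equation}

Choose $b=(sn)^{1/4}/K^{2}$. Then $s/b$, $b^{3}K^{8}/n$, and $bK^{4}\sqrt{s/n}$ all equal $\Delta$. Combining (\ref{aff}), (\ref{trunc}), Lemma~\ref{lem_smooth}, (\ref{lind}), and (\ref{slep}), we find that the conditional mean of $\Psi(A)$ is within $C_{q}\Delta$ of $\mu$. The excluded values of $(S,D_{1},D_{2},\Pi)$ have probability at most $C/n$. By (\ref{crude}), they contribute at most $C/\sqrt{n}\leq C\Delta$. This proves Theorem~\ref{th_main}.

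\section{Proof of Theorem~\ref{th_MI}}\label{app_MI}
\subsection{Continuous Index Sets}
All applications use the following form of Theorem~\ref{th_main}.

\begin{lemma}\label{lem_tr}
Suppose that Assumptions~\ref{as_A} and \ref{as_lim} hold, and fix $C_{0}\geq1$. Let $\Theta$ be a non-empty subset of a disjoint union of at most $e^{C_{0}M}$ Euclidean balls, each of radius $C_{0}$ and dimension at most $C_{0}M$. For each $\theta\in\Theta$, let $\sqrt{M}\Phi_{\theta}/C_{0}$ be a statistic of size $C_{0}M$ and depth at most $C_{0}$. Assume that, within each ball,
\[
|\Phi_{\theta}(B)-\Phi_{\theta'}(B)|\leq C_{0}n(1+\|B\|)\|\theta-\theta'\|.
\]
Let $\Phi$ be $\sup_{\theta}\Phi_{\theta}$, $\inf_{\theta}\Phi_{\theta}$, or $\beta^{-1}\log\int e^{\beta\Phi_{\theta}}d\nu(\theta)$ for any $\beta>0$ and any probability measure $\nu$. Then $\E|\Phi(B)-\E\Phi(G)|\to0$ for $B\in\{A,G\}$, uniformly over all such $\Phi$.
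\end{lemma}
\begin{IEEEproof}
Partition $\Theta$ into at most $e^{CM\ell}$ cells of diameter at most $n^{-2}$. Replace each $\theta$ by a representative of its cell, and in the third case discard the cells of zero mass. This changes $\Phi$ by at most $C_{0}(1+\|B\|)/n$, whose mean is ${\cal O}(n^{-1/2})$. The result is $C_{0}/\sqrt{M}$ times a statistic of size $CM\ell$ and bounded depth. Theorem~\ref{th_main} for $A$ and the Poincar\'e inequality for $G$ give the bound $C\{M^{-1/2}+(M\ell^{23}/n)^{1/4}\}\to0$.
\end{IEEEproof}

Bounded $k$-sparse vectors form such an index set, with one ball for each support. In particular, Lemma~\ref{lem_tr} applies to
\begin{equation}
\rho(B)=\sup\{\|Bx\|/\sqrt{M}:\|x\|=1,\ \|x\|_{0}\leq k\}.
\end{equation}
The spectral norm of an $M\times k$ Gaussian matrix is 1-Lipschitz with mean at most $\sqrt{M}+\sqrt{k}$~\cite[Ch.~9]{FR}. Gaussian concentration and the maximal inequality over supports give
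\begin{equation}\label{rho}
\E\rho(G)\leq1+\sqrt{k/M}+\sqrt{2k\log(eN/k)/M}\leq\bar{\rho},
\end{equation}
with $\bar{\rho}=1+3\sqrt{R}$. Let $\mathcal{B}=\{B:\rho(B)\leq\bar{\rho}+1\}$. Outside $\mathcal{B}$ we have $1\leq\rho\leq(\bar{\rho}+1)(\rho-\bar{\rho})$. Thus Lemma~\ref{lem_tr} implies, for $B\in\{A,G\}$,
\begin{equation}\label{good}
\Prob(B\notin\mathcal{B})\leq\E[\rho(B)1(B\notin\mathcal{B})]\to0.
\end{equation}

\subsection{Case (a)}
Let $\mathcal{R}$ be the projection onto the centered ball of radius $R(\bar{\rho}+1)\sqrt{M}$ in $\R^{M}$. Let $\tilde{I}_{\nu}(B)$ be the mutual information for the observation $g_{0}(\mathcal{R}(Bx))+w$. It equals $I_{\nu}(B)$ on $\mathcal{B}$. By the capacity of the Gaussian channel, both quantities are at most
\[
\frac{M}{2}\log\left(1+\frac{R^{2}\rho(B)^{2}}{\sigma^{2}}\right)\leq\frac{MR\rho(B)}{\sigma}.
\]
Hence (\ref{good}) gives $\E|I_{\nu}-\tilde{I}_{\nu}|=o(M)$ for both ensembles, uniformly in $\nu$.

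With $d=g_{0}(\mathcal{R}(Bx))-g_{0}(\mathcal{R}(Bx'))$, we have
\begin{equation}\label{free}
\frac{\tilde{I}_{\nu}(B)}{M}=-\E_{x,w}\left[\frac{1}{M}\log\int e^{M\Phi_{x'}(B)}d\nu(x')\right],
\end{equation}
where $\Phi_{x'}=-(\|d\|^{2}+2w^{\T}d)/(2\sigma^{2}M)$.

Fix $(x,w)$ and put $\kappa=1+\|w\|/\sqrt{M}$. The vector $d$ has norm at most $C\sqrt{M}$ and depends on $2M$ linear functionals of $B$. It is $2R$-Lipschitz in $B$ and $\|B\|$-Lipschitz in $x'$. Thus Lemma~\ref{lem_tr} applies to $\Phi_{x'}/\kappa$ with $\beta=\kappa M$, and $C_{0}$ does not depend on $(x,w,\nu)$. The quantity in brackets in (\ref{free}) therefore deviates from its Gaussian mean by $\kappa\,o(1)$ in $L^{1}$. Averaging over $(x,w)$ and using $\E\kappa\leq1+\sigma$ proves case (a).

\subsection{Case (b)}
Fix a small $\epsilon>0$. If $\sigma>0$, put $w'=w$ and $\sigma'=\sigma$. Otherwise, put $\sigma'=\epsilon$ and draw $w'\sim\mathcal{N}(0,\epsilon^{2}I_{M})$. Let $y'=e\circ\sgn(Bx+w')$, where $e$ has independent signs with $\Prob(e_{i}=-1)=\epsilon$. Write $I'_{\nu}(B)=I(x;y')$.

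Each of $y$ and $y'$ is determined by the other and $y\circ y'$. Hence $|I_{\nu}-I'_{\nu}|$ is at most the entropy of $y\circ y'$, which is at most $Mh_{2}(p(B))$. Here $h_{2}$ is the binary entropy, and $p(B)$ is the expected fraction of positions with $y_{i}\neq y'_{i}$.

If $\sigma>0$, then $p(B)=\epsilon$. If $\sigma=0$, then
\[
p(B)\leq\epsilon+\E_{x}\Big[\frac{1}{M}\sum_{i}Q(|[Bx]_{i}|/\epsilon)\Big],
\]
where $Q$ is the Gaussian tail function. For fixed $x$, the quantity in brackets has Gaussian mean $\pi^{-1}\arctan(\epsilon/\|x\|)\leq R\epsilon$, and Lemma~\ref{lem_tr} applies to it with a singleton $\Theta$. By concavity of $h_{2}$, for both ensembles,
\begin{equation}\label{flip}
M^{-1}\E|I_{\nu}-I'_{\nu}|\leq h_{2}((1+R)\epsilon)+o(1).
\end{equation}

The transition probability of the new channel is $\epsilon+(1-2\epsilon)Q(-y'_{i}z/\sigma')$. It can be written as $\exp\{a_{0}(z)+y'_{i}a_{1}(z)\}$ with bounded Lipschitz functions $a_{0}$ and $a_{1}$. Thus $I'_{\nu}/M$ has the form (\ref{free}), with the expectation over $(x,w',e)$ and
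\[
\Phi_{x'}=\frac{1}{M}\sum_{i}\left[a_{0}(z'_{i})-a_{0}(z_{i})+y'_{i}\{a_{1}(z'_{i})-a_{1}(z_{i})\}\right],
\]
where $z=Bx$ and $z'=Bx'$.

For $\eta>0$, replace $y'_{i}$ in this expression by $e_{i}$ times the clipping of $(z_{i}+w'_{i})/\eta$ to $[-1,1]$. Since $\Prob(|z_{i}+w'_{i}|<\eta)\leq\eta/\sigma'$, this changes $I'_{\nu}(B)/M$ by at most $2\|a_{1}\|_{\infty}\eta/\sigma'$ for every $B$. After the replacement, each summand is Lipschitz in $(z_{i},z'_{i})$, with a constant independent of $(w',e)$. Lemma~\ref{lem_tr} now applies uniformly in $(x,w',e,\nu)$. Letting $n\to\infty$, then $\eta\to0$, and finally $\epsilon\to0$ in (\ref{flip}) proves case (b).

\section{Proof of Theorem~\ref{th_alg}}\label{app_alg}
The iteration is converted into an optimization over guessed trajectories. Constants in this appendix depend only on $R$ and $T$.

For $B\in\mathcal{B}$, all $2k$-sparse $v$ and all $u\in\R^{M}$ satisfy
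\begin{equation}\label{restr}
\|Bv\|\leq C\sqrt{M}\|v\|,\quad\|B^{\T}u\|_{(k)}\leq C\sqrt{M}\|u\|,
\end{equation}
where the second bound follows by duality. By induction, $\|x^{t}\|$, $\|z^{t}\|$, and $\|a^{t}\|_{(k)}$ in (\ref{iter}) are bounded by a constant $C_{1}$.

A \emph{guess} $\theta$ consists of $x^{0}\in\mathcal{X}$ and, for each $t<T$, a vector $\tilde{z}^{t}\in\R^{M}$, a set $J_{t}$ of size $k$, and a vector $h^{t}\in\R^{N}$ supported in $J_{t}$. The norms of $\tilde{z}^{t}$ and $h^{t}$ are at most $C_{1}$. Put $\tilde{x}^{0}=x^{0}$, $\tilde{x}^{t+1}=f_{t}(h^{t})$, and
\[
\tilde{a}^{t}=\chi_{t}(\tilde{x}^{0},\ldots,\tilde{x}^{t})+B^{\T}\phi_{t}(\tilde{z}^{0},\ldots,\tilde{z}^{t})/\sqrt{M}.
\]
Let the map $P_{t}$ overwrite the elements in $J_{t}$ with those of $h^{t}$ and clip all other elements to the magnitude $\min_{j\in J_{t}}|h_{j}^{t}|$. Define the defect $\Delta_{\theta}(B)$ as
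\[
\max_{t<T}\max\left\{\|\tilde{z}^{t}-B\tilde{x}^{t}/\sqrt{M}\|,\ \|\tilde{a}^{t}-P_{t}(\tilde{a}^{t})\|_{(k)}\right\}.
\]

Let $B\in\mathcal{B}$, and compare a guess with the true trajectory from the same $x^{0}$. Since $J_{t}$ is a top-$k$ set of $P_{t}(\tilde{a}^{t})$, we have $\tilde{x}^{t+1}=f_{t}(P_{t}(\tilde{a}^{t}))$. Assumption~\ref{as_alg} and (\ref{restr}) give
\begin{align*}
\|\tilde{z}^{t}-z^{t}\|&\leq\Delta_{\theta}+C\|\tilde{x}^{t}-x^{t}\|,\\
\|\tilde{a}^{t}-a^{t}\|_{(k)}&\leq C\sum_{\tau\leq t}(\|\tilde{x}^{\tau}-x^{\tau}\|+\|\tilde{z}^{\tau}-z^{\tau}\|),\\
\|\tilde{x}^{t+1}-x^{t+1}\|&\leq R(\Delta_{\theta}+\|\tilde{a}^{t}-a^{t}\|_{(k)}).
\end{align*}
By induction, the values of $\varphi$ on the two trajectories differ by at most $C_{2}\Delta_{\theta}$ for a constant $C_{2}$. On the other hand, the defect vanishes when $\tilde{z}^{t}=z^{t}$, $J_{t}$ is a top-$k$ set of $a^{t}$, and $h^{t}=a^{t}_{J_{t}}$. Consequently, on $\mathcal{B}$,
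\begin{equation}\label{pen}
\mathcal{E}(B)=\sup_{\theta}\left\{\varphi(\tilde{x}^{0},\ldots,\tilde{x}^{T})-C_{2}\Delta_{\theta}(B)\right\}.
\end{equation}

We check the conditions of Lemma~\ref{lem_tr} for the right-hand side, which is defined for all $B$. The guesses lie in $\binom{N}{k}^{T+1}\leq e^{CM}$ bounded balls of dimension at most $CM$. The map $a\mapsto a-P_{t}(a)$ is element-wise and 1-Lipschitz, and $\|\cdot\|_{(k)}$ is a maximum over $\binom{N}{k}$ sets. The expression in braces is thus a minimum of at most $e^{CM}$ functions. Each of them is $C/\sqrt{M}$-Lipschitz in $B$ and depends on at most $\max\{M,k\}$ linear functionals. Within a ball, the expression is $C\sqrt{k}(1+\|B\|)$-Lipschitz in $\theta$.

Let $e_{n}$ be the Gaussian mean of the right-hand side of (\ref{pen}). Lemma~\ref{lem_tr} and (\ref{good}) prove Theorem~\ref{th_alg}.

\section{Proofs of Corollaries~\ref{cor_lin} and \ref{cor_bit}}\label{app_cor}
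The first statement of Corollary~\ref{cor_lin} is Lemma~\ref{lem_tr} for $\Phi_{x}=\|Bx\|/\sqrt{M}$. The upper bound follows from (\ref{rho}) and $k/M\to0$. The lower bound follows in the same way, because the smallest singular value of an $M\times k$ Gaussian matrix has mean at least $\sqrt{M}-\sqrt{k}$~\cite[Ch.~9]{FR}.

For Corollary~\ref{cor_bit}, choose $\eta>0$ such that $\alpha+2\eta<\vartheta-2\eta$ and $c=\mathrm{KL}(\alpha+2\eta\|\vartheta-2\eta)>2/\delta$. Let
\[
\varphi(a,b)=\min\{1,\eta^{-1}\max\{0,\min(a,-b),\min(-a,b)\}\}.
\]
This function is $\eta^{-1}$-Lipschitz. It vanishes unless $ab<0$, and it equals one if in addition $|a|,|b|\geq\eta$. Let $\Theta$ be the set of pairs in the corollary, and put $\Phi_{x,x'}(B)=M^{-1}\sum_{i}\varphi([Bx]_{i},[Bx']_{i})$.

For $B=G$, the summands are independent, lie in $[0,1]$, and have mean at least $\vartheta-2\eta$. The Chernoff-Hoeffding bound gives $\Prob(\Phi_{x,x'}(G)\leq\alpha+2\eta)\leq e^{-cM}$.

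For fixed $\epsilon>0$, take an $\epsilon$-net of $\Theta$ separately for each pair of supports. Its total size is at most $\binom{N}{k}^{2}(C/\epsilon)^{2k}=e^{(2/\delta+o(1))M}$. Passing to the net changes $\Phi_{x,x'}$ by at most $2\epsilon\rho(G)/\eta$, which is at most $\eta$ on $\mathcal{B}$ when $\epsilon$ is small. Hence $\inf_{\Theta}\Phi_{x,x'}(G)\geq\alpha+\eta$ with probability tending to one. Lemma~\ref{lem_tr} yields $\inf_{\Theta}\Phi_{x,x'}(A)>\alpha$ with probability tending to one, as required.

\section{Proofs of Technical Results}\label{app_tech}
\subsection{Proof of Lemma~\ref{lem_aff}}
Consider a probe $\psi$ that depends only on $\langle Y,B\rangle$ for $Y$ in a subspace $\mathcal{V}$ of dimension at most $m$. By duality of the spectral and nuclear norms,
\[
\|B\|_{\mathcal{V}}:=\min_{B'\perp\mathcal{V}}\|B-B'\|=\max_{Y\in\mathcal{V},\|Y\|_{*}\leq1}\langle Y,B\rangle.
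\]
The probe is invariant under shifts in $\mathcal{V}^{\perp}$, so it is 1-Lipschitz in this seminorm.

Let $\mathcal{N}_{1}$ be a $1/n$-net of $\{B:\|B\|\leq n^{3}\}$ in $\|\cdot\|_{\mathcal{V}}$. Let $\mathcal{N}_{2}$ be a $1/(2n^{4})$-net of the unit ball of $(\mathcal{V},\|\cdot\|_{*})$. By the volume bound, each net can be chosen inside its set with at most $(1+4n^{4})^{m}\leq e^{6m\ell}$ points. Define
\[
\tilde{\psi}(B)=\min_{B'\in\mathcal{N}_{1}}\max_{Y\in\mathcal{N}_{2}}\{\psi(B')+\langle Y,B-B'\rangle\}.
\]
For $\|B\|\leq n^{3}$, the maximum of $\langle Y,B-B'\rangle$ lies between $\|B-B'\|_{\mathcal{V}}-1/n$ and $\|B-B'\|_{\mathcal{V}}$. Hence $\psi-1/n\leq\tilde{\psi}\leq\psi+2/n$ on this ball. Both functions are 1-Lipschitz, so $|\psi-\tilde{\psi}|$ is bounded everywhere by the right-hand side of (\ref{aff}).

Replace every probe of $\Psi$ in this way. The same error bound holds at the root. The new tree has depth $q+2$ and at most $e^{6(q+2)m\ell}$ leaves. By the singular value decomposition, the functional $\langle Y,B\rangle$ at each leaf is a combination of at most $n$ forms $r^{\T}Bx$ with unit vectors, whose coefficients have $\ell_{1}$ norm at most one. The total number of forms is at most $ne^{6(q+2)m\ell}\leq e^{s}$.

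\subsection{Proof of Lemma~\ref{lem_flat}}
In this proof, $u$ and $v$ range over $s$-sparse unit vectors. Then $\|F^{\T}u\|_{\infty}$ and $\|Fv\|_{\infty}$ are at most $\sqrt{2s/n}$. Let $f_{i}^{\T}$ and $f'_{i}$ be the $i$th row and column of $F$.

\subsubsection{Row Selection}
Let $\xi_{1},\ldots,\xi_{n}$ be independent Bernoulli variables with mean $2s/n$. With probability at least $1-e^{-s/4}\geq1-n^{-2}$, at least $s\geq M$ of them equal one. On this event, $S$ can be realized by choosing $M$ of those indices uniformly. Then every unit vector $r$ satisfies
\[
\|F^{\T}S^{\T}r\|_{(s)}\leq\sup_{v}\|\xi\circ Fv\|=:h_{1}(\xi).
\]
We have $h_{1}^{2}=\|\sum_{i}\xi_{i}f_{i}f_{i}^{\T}\|_{[s]}$. Symmetrization and Lemma~\ref{lem_RV}, applied conditionally on $\xi$, give
\[
\E h_{1}^{2}\leq2s/n+C\ell^{2}\sqrt{s/n}\,(\E h_{1}^{2})^{1/2}.
\]
Thus $\E h_{1}\leq C\ell^{2}\sqrt{s/n}$. The function $h_{1}$ is convex and $\sqrt{2s/n}$-Lipschitz. By Lemma~\ref{lem_conc}, $h_{1}\leq C\ell^{2}\sqrt{s/n}$ with probability at least $1-1/n$.

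\subsubsection{Sparse Vectors}
Write $W=FD_{2}F=\sum_{i}\varepsilon_{i}f'_{i}f_{i}^{\T}$, and let $h_{2}=\sup_{u,v}u^{\T}Wv$. Stack $f'_{i}$ and $f_{i}$ into $a_{i}\in\R^{2n}$. Then $W$ is an off-diagonal block of $\sum_{i}\varepsilon_{i}a_{i}a_{i}^{\T}$, and $\|\sum_{i}a_{i}a_{i}^{\T}\|\leq2$. Lemma~\ref{lem_RV} with sparsity $2s$ gives $\E h_{2}\leq C\ell^{2}\sqrt{s/n}$. As a function of the signs, $h_{2}$ is convex with Lipschitz constant at most $\sup_{u,v}\|F^{\T}u\circ Fv\|\leq\sqrt{2s/n}$.

Each element of $W$ is a sum of independent signs whose squared coefficients add up to at most $2/n$. Lemma~\ref{lem_conc} and Hoeffding's inequality show that, with probability at least $1-C/n$,
\begin{equation}\label{W}
h_{2}\leq\lambda:=C\ell^{2}\sqrt{s/n},\quad\max_{i,j}|W_{ij}|\leq C\sqrt{\ell/n}.
\end{equation}

\subsubsection{General Vectors}
Fix $W$ satisfying (\ref{W}). Split a given unit vector as $x=x'+x''$, where $x'$ is its restriction to a top-$s$ set. Then $\|WD_{1}x'\|_{(s)}\leq\lambda$ for every $D_{1}$, and $\|x''\|_{\infty}\leq s^{-1/2}$.

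The function $h_{3}=\|WD_{1}x''\|_{(s)}$ is convex in the diagonal of $D_{1}$. The sub-Gaussian maximal inequality and (\ref{W}) give
\[
\E h_{3}\leq\sqrt{s}\,\E\|WD_{1}x''\|_{\infty}\leq C\ell\sqrt{s/n}.
\]
Its Lipschitz constant is at most $\sup_{u}\|W^{\T}u\circ x''\|$. Since $\|W^{\T}u\|_{(s)}\leq\lambda$, splitting the coordinates into a top-$s$ set of $W^{\T}u$ and its complement yields
\[
\|W^{\T}u\circ x''\|^{2}\leq\lambda^{2}\|x''\|_{\infty}^{2}+\frac{\lambda^{2}}{s}\|x''\|^{2}\leq\frac{2\lambda^{2}}{s}.
\]
Lemma~\ref{lem_conc} with $t=4\sqrt{s}$ gives $\Prob(h_{3}>\E h_{3}+6\lambda)\leq e^{-2s}$. A union bound over at most $e^{s}$ vectors completes the proof, since $e^{-s}\leq1/n$.

\subsection{Proof of Lemma~\ref{lem_smooth}}
Keep all nodes with $|\beta|\leq b$. At a node with $\beta>b$, put $\tau_{j}=\beta^{-1}\log\nu_{j}$, with $\tau_{j}=0$ for $\beta=\infty$. Replace the node by $b^{-1}\log\sum_{j}e^{b(h_{j}+\tau_{j})}$. Both the old and the new node lie between $\max_{j}(h_{j}+\tau_{j})$ and this maximum plus $s/b$. Treat the nodes with $\beta<-b$ symmetrically. All nodes are 1-Lipschitz in $\|\cdot\|_{\infty}$, so the resulting function $H_{b}$ satisfies $|H-H_{b}|\leq ds/b$.

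For a tensor, let $|\cdot|_{1}$ be the sum of the magnitudes of its elements. Every node $\mathsf{L}$ is now an average or a log-sum-exp function with $|\beta|\leq b$. In the latter case, $\nabla^{j}\mathsf{L}$ is $\beta^{j-1}$ times the $j$th cumulant tensor of a random standard basis vector. Every moment tensor of such a vector has $|\cdot|_{1}=1$. The moment-cumulant formula thus gives $|\nabla^{j}\mathsf{L}|_{1}\leq Cb^{j-1}$ for $j\leq4$. The same bound is trivial for averages.

We prove (\ref{deriv}) by induction on the depth. It is clear for the affine leaves. If it holds for the children $h=(h_{i})$ of a node, the chain rule gives
\[
|\nabla^{j}\mathsf{L}(h)|_{1}\leq\sum_{\pi}Cb^{|\pi|-1}\prod_{U\in\pi}C_{d-1}b^{|U|-1}\leq C_{d}b^{j-1},
\]
where the derivative is taken in the variables indexed by $\mathcal{P}$, and $\pi$ ranges over the partitions of $\{1,\ldots,j\}$. This proves Lemma~\ref{lem_smooth}.

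\begin{thebibliography}{99}
\bibitem{RXZ} G. Reeves, J. Xu, and I. Zadik, ``The all-or-nothing phenomenon in sparse linear regression,'' arXiv:1903.05046.
\bibitem{LBM} C. Luneau, J. Barbier, and N. Macris, ``Information theoretic limits of learning a sparse rule,'' arXiv:2006.11313.
\bibitem{NWZ} J. Niles-Weed and I. Zadik, ``It was `all' for `nothing': Sharp phase transitions for noiseless discrete channels,'' arXiv:2102.12422.
\bibitem{Tak24} K. Takeuchi, ``Generalized approximate message-passing for compressed sensing with sublinear sparsity,'' arXiv:2409.06320.
\bibitem{Tak25} K. Takeuchi, ``Generalized orthogonal approximate message-passing for sublinear sparsity,'' arXiv:2512.03326.
\bibitem{DT} D. Donoho and J. Tanner, ``Observed universality of phase transitions in high-dimensional geometry, with implications for modern data analysis and signal processing,'' \emph{Phil. Trans. R. Soc. A}, vol. 367, 2009.
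\bibitem{RV} M. Rudelson and R. Vershynin, ``On sparse reconstruction from Fourier and Gaussian measurements,'' \emph{Commun. Pure Appl. Math.}, vol. 61, 2008.
\bibitem{HR} I. Haviv and O. Regev, ``The restricted isometry property of subsampled Fourier matrices,'' in \emph{Proc. SODA}, 2016.
\bibitem{BIK} W. Burstein, A. Iosevich, and B. Krause, ``Fourier ratio and restricted isometry via entropic descent,'' arXiv:2609.22568.
\bibitem{BLLMR} J. B{\l}asiok, P. Lopatto, K. Luh, J. Marcinek, and S. Rao, ``An improved lower bound for sparse reconstruction from subsampled Walsh matrices,'' \emph{Discrete Anal.}, 2023:3.
\bibitem{AC} N. Ailon and B. Chazelle, ``The fast Johnson-Lindenstrauss transform and approximate nearest neighbors,'' \emph{SIAM J. Comput.}, vol. 39, 2009.
\bibitem{AL} N. Ailon and E. Liberty, ``Fast dimension reduction using Rademacher series on dual BCH codes,'' \emph{Discrete Comput. Geom.}, vol. 42, 2009.
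\bibitem{AR} N. Ailon and H. Rauhut, ``Fast and RIP-optimal transforms,'' \emph{Discrete Comput. Geom.}, vol. 52, 2014.
\bibitem{JPSSS} V. Jain, N. S. Pillai, A. Sah, M. Sawhney, and A. Smith, ``Fast and memory-optimal dimension reduction using Kac's walk,'' arXiv:2003.10069.
\bibitem{Chi} R. Chiclana, ``Randomly permuted orthogonal products and fast dimension reduction,'' arXiv:2608.18557.
\bibitem{KW} F. Krahmer and R. Ward, ``New and improved Johnson-Lindenstrauss embeddings via the restricted isometry property,'' \emph{SIAM J. Math. Anal.}, vol. 43, 2011.
\bibitem{ORS} S. Oymak, B. Recht, and M. Soltanolkotabi, ``Isometric sketching of any set via the restricted isometry property,'' \emph{Inf. Inference}, vol. 7, 2018.
\bibitem{DJR} S. Dirksen, H. C. Jung, and H. Rauhut, ``One-bit compressed sensing with partial Gaussian circulant matrices,'' \emph{Inf. Inference}, vol. 9, 2020.
\bibitem{DMS} S. Dirksen, S. Mendelson, and A. Stollenwerk, ``Fast metric embedding into the Hamming cube,'' \emph{SIAM J. Comput.}, vol. 53, 2024.
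\bibitem{CN} Y. Cherapanamjeri and J. Nelson, ``Uniform approximations for randomized Hadamard transforms with applications,'' in \emph{Proc. STOC}, 2022.
\bibitem{KM} S. B. Korada and A. Montanari, ``Applications of the Lindeberg principle in communications and statistical learning,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{OT} S. Oymak and J. A. Tropp, ``Universality laws for randomized dimension reduction, with applications,'' arXiv:1511.09433.
\bibitem{HS} Q. Han and Y. Shen, ``Universality of regularized regression estimators in high dimensions,'' arXiv:2206.07936.
\bibitem{DLS} R. Dudeja, Y. M. Lu, and S. Sen, ``Universality of approximate message passing with semirandom matrices,'' \emph{Ann. Probab.}, vol. 51, 2023.
\bibitem{WZF} T. Wang, X. Zhong, and Z. Fan, ``Universality of approximate message passing algorithms and tensor networks,'' \emph{Ann. Appl. Probab.}, vol. 34, 2024.
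\bibitem{GJKP} N. Gorini, C. Jones, D. Kunisky, and L. Pesenti, ``Universality of first-order methods on random and deterministic matrices,'' arXiv:2604.11729.
\bibitem{DSL} R. Dudeja, S. Sen, and Y. M. Lu, ``Spectral universality in regularized linear regression with nearly deterministic sensing matrices,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{And} A. Andoni, P. Indyk, T. Laarhoven, I. Razenshteyn, and L. Schmidt, ``Practical and optimal LSH for angular distance,'' in \emph{Proc. NIPS}, 2015.
\bibitem{LSS} Q. Le, T. Sarl\'os, and A. Smola, ``Fastfood: Approximating kernel expansions in loglinear time,'' in \emph{Proc. ICML}, 2013.
\bibitem{Cha} S. Chatterjee, ``An error bound in the Sudakov-Fernique inequality,'' arXiv:math/0510424.
\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.
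\bibitem{BMN} R. Berthier, A. Montanari, and P.-M. Nguyen, ``State evolution for approximate message passing with non-separable functions,'' \emph{Inf. Inference}, vol. 9, 2020.
\bibitem{JLBB} L. Jacques, J. N. Laska, P. T. Boufounos, and R. G. Baraniuk, ``Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{FR} S. Foucart and H. Rauhut, \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.
\end{thebibliography}

\end{document}
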